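\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\red{{\rm red}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\baselineskip=16pt

\title[Smooth exceptional fibers]
{\Large\bf Smooth exceptional fibers and reduced associated graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13A30; Secondary 13B22, 13H10, 13N15, 14B05, 14J45.}

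\begin{abstract}
Let $I$ be an ideal of a local ring $R$ containing $\Q$, and let $X$ be the reduced closed fiber of the blowup of $I$. If $R$ is regular, $I$ is equimultiple, and $X$ is smooth, we prove that $X$ is a projective space. For ideals generated by forms of one degree this amounts to Lazarsfeld's theorem on images of $\P^n$. We also prove that a smooth complex projective variety $X$ arises from an $\m$-primary ideal of a Cohen-Macaulay singularity if and only if $H^i(X,\O_X)=0$ for $0<i<\dim X$. Consequently, in that situation the reduced associated graded ring of every high power of the ideal is Cohen-Macaulay, whatever the multiplicity. This conclusion extends to special fiber rings of large classes of ideals that are not $\m$-primary.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the restrictions that a local ring $(R,\m)$ places on the associated graded ring $G={\rm gr}_I(R)$ of an ideal $I$ when nothing is assumed about the multiplicity of $I$. The ring $G$ is a degeneration of $R$, and its quotient $\F(I)=G/\m G$, the special fiber ring, describes the closed fiber of the blowup of $I$. A basic problem on blowup algebras is to decide which good properties of $R$ survive this degeneration.

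The classical answers are numerical. Sally proved that a Cohen-Macaulay ring of minimal multiplicity has a Cohen-Macaulay tangent cone \cite{S}. Rossi and Valla \cite{RV} and Wang \cite{W} proved her conjecture that the depth drops by at most one when the multiplicity is one larger. By means of the $j$-multiplicity, Polini and Xie carried these theorems over to ideals that are not $\m$-primary and satisfy residual conditions \cite{PX}. Criteria for the Cohen-Macaulayness of $\F(I)$ can be found in \cite{CGPU}.

Much less is known for arbitrary multiplicity. If $R$ is Cohen-Macaulay and $I$ is $\m$-primary, then ${\rm Proj}\,G$ is connected in codimension one by Grothendieck's theorem \cite[XIII.2.1]{SGA2}. One can also prove that depth does not drop in a degeneration whose special fiber has mild singularities \cite{KK,CV}. Such theorems require the special fiber to be reduced, which $G$ seldom is, and they say nothing once the nilpotents are removed. We study precisely the object that remains, the \emph{reduced exceptional fiber}
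$$X(I)={\rm Proj}\,\F(I)_\red .$$
We ask which smooth varieties are of this form, and we give a complete answer for $\m$-primary ideals of regular rings and of Cohen-Macaulay rings in characteristic zero.

Our main result, Theorem \ref{main}, says that if $R$ is a regular local ring containing $\Q$ and $I$ is an equimultiple ideal, for instance an $\m$-primary ideal, then \emph{$X(I)$ is smooth only if it is a projective space}. We know of two earlier cases. If $I$ is $\m$-primary and generated by forms of one degree, then $X(I)$ is an image of $\P^{d-1}$, and the statement is the conjecture of Remmert and Van de Ven proved by Lazarsfeld \cite{La}. If the blowup and its exceptional divisor are both smooth, it follows from the Kobayashi--Ochiai characterization of projective space (see \cite[3.2]{GK}). In general there is no morphism from $\P^{d-1}$ to $X(I)$, the blowup is not normal, and $I$ has many Rees valuations.

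The proof rests on a statement about derivations that holds in singular rings too. If $I$ is $\m$-primary and $X(I)$ is smooth of Picard number one but is not a projective space, then every derivation of $R$ preserves the integral closure of every power of $I$ (Theorem \ref{derivations}). Indeed, a derivation that fails to do so has an initial form of negative degree on the associated graded ring of the rational powers of $I$. The link between derivations of negative degree and projective space is due to Wahl \cite{Wa}, and the passage to integral closures is in the spirit of Seidenberg \cite{Se}. Our derivation takes its values in a finite extension of $G_\red$, so Wahl's theorem does not apply. We use instead a result of Araujo, Druel, and Kov\'acs on minimal rational curves \cite{ADK}.

In Section 2, we compare the cohomology of $X(I)$ with that of the link of $R$. This gives the information on the Picard number needed later, and a Lefschetz theorem for complete intersections. In Section 3, we treat Cohen-Macaulay rings. We show that $H^i(X(I),\O_{X(I)})=0$ for $0<i<\dim R-1$ whenever $X(I)$ has rational singularities and $I$ is $\m$-primary, and that for such varieties there is no other restriction. It follows that $\F(I^n)_\red$ is Cohen-Macaulay for $n\gg0$. The vanishing and this consequence hold for all ideals of an isolated singularity, and for the strongly Cohen-Macaulay ideals satisfying $G_d$ that are among the main examples in \cite{PX}. The argument adapts one that is familiar for fibers of resolutions (see for instance \cite{ABW}). In Section 4, we prove the main theorem and a local form of a theorem of Hwang and Mok \cite{HM}, and we give examples showing that the hypotheses are needed.

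Our results concern the reduced rings $G_\red$ and $\F(I)_\red$. They give no bound for the depth of $G$ itself, so they complement the numerical theorems above and do not contain them. For complete intersections we prove only a necessary condition.

\section{The reduced exceptional fiber}

In this section we fix notation and prove the topological statement on which Section 4 depends.

Let $(R,\m)$ be a Noetherian local ring of dimension $d$ with residue field $k$, and let $I$ be a proper ideal. We write
$$G=\bigoplus_{n\geq0}I^n/I^{n+1},\qquad \F(I)=\bigoplus_{n\geq0}I^n/\m I^n,\qquad \pi:Y={\rm Proj}\,R[It]\longrightarrow{\rm Spec}\,R,$$
and we denote by $U$ the punctured spectrum of $R$. The scheme $X(I)={\rm Proj}\,\F(I)_\red$ is the reduced closed fiber of $\pi$. Its dimension is $\ell(I)-1$, where $\ell(I)=\dim\F(I)$ is the analytic spread. It is smooth exactly when $\F(I)_\red$ has an isolated singularity, provided $k$ is perfect. The ideal $I$ is \emph{equimultiple} if $\ell(I)={\rm ht}\,I$.

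We use the following facts freely. The ring $\F(I^n)$ is the $n$th Veronese subring of $\F(I)$. If $I$ is $\m$-primary, then $G_\red=\F(I)_\red$, and $X(I)$ has dimension $d-1$ and is the support of the exceptional divisor. If $R$ is normal and $I\neq0$, then $X(I)$ is geometrically connected, by Zariski's connectedness theorem. If $R$ is the localization of a standard graded domain at its irrelevant ideal and $I$ is generated by forms of one degree, then $\F(I)$ is isomorphic to the $k$-algebra generated by these forms.

Varieties are assumed to be integral. We call $R$ \emph{geometric} if it is the local ring of a scheme $V$ of finite type over $\C$ at a closed point $p$. The \emph{link} $L$ of such a ring is the intersection of $V$ with a small sphere around $p$. Its cohomology is the direct limit of the groups $H^*(N\setminus\{p\})$, where $N$ runs over the analytic neighborhoods of $p$. In this section all singular cohomology has rational coefficients.

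\begin{Proposition}\label{link}
Let $R$ be a geometric local ring of dimension $d\geq2$ with link $L$. Let $I$ be an $\m$-primary ideal such that $X=X(I)$ is a smooth variety, and let $h\in H^2(X)$ be the class of $\O_X(1)$. If $H^i(L)=0$, then $H^i(X)=h\cdot H^{i-2}(X)$.
\end{Proposition}

\demo
Extend $I$ to an ideal sheaf on $V$ with zero set $\{p\}$. In this proof $\pi:Y\to V$ denotes its blowup, with the analytic topology. Write $n=d-1$ and $H^*_X=H^*(Y,Y\setminus X)$.

Since $\pi$ is proper, $H^*(X)$ is the direct limit of the groups $H^*(\pi^{-1}N)$. By excision, $H^*_X$ is therefore a module over $H^*(X)$. As $\pi$ is an isomorphism away from $p$, we obtain in the limit an exact sequence
$$H^i_X\stackrel{\varepsilon}{\longrightarrow}H^i(X)\longrightarrow H^i(L).$$

The ideal $I\O_Y=\O_Y(1)$ defines a Cartier divisor supported on $X$. Let $z\in H^2_X$ be its class, so that $\varepsilon(z)=-h$. Let $[Y]$ be the sum of the fundamental classes of the $d$-dimensional components of $Y$. The divisor cuts out on $[Y]$ a nonzero effective cycle of dimension $n$ supported on $X$. Hence $z\cap[Y]=\mu[X]$ for some $\mu>0$ \cite[19.1, 19.2]{Fu}. Thus cap product with $[Y]$ gives a linear map ${\rm tr}:H^{2d}_X\to H_0(X)=\Q$ with
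$${\rm tr}(\gamma\cdot z)=\mu\int_X\gamma\qquad\mbox{for all }\gamma\in H^{2n}(X).$$

Let $\alpha\in H^i(X)$. By assumption $\alpha=\varepsilon(a)$ for some $a\in H^i_X$. The cup product of $a$ and $z$ can be computed by forgetting the support of either factor, and so
$$\alpha\cdot z=a\cup z=\varepsilon(z)\cdot a=-h\cdot a .$$
If $\beta\in H^{2n-i}(X)$ satisfies $h\beta=0$, it follows that
$$\mu\int_X\beta\alpha={\rm tr}(\beta\alpha\cdot z)=-{\rm tr}(\beta h\cdot a)=0 .$$
Thus $\alpha$ is orthogonal to the kernel of multiplication by $h$. By Poincar\'e duality it lies in the image of multiplication by $h$.
\QED

\begin{Corollary}\label{picard}
In the setting of Proposition \ref{link}, if $H^2(L)=0$ then $X$ has Picard number one.
\end{Corollary}

\demo
The space $H^2(X)$ is spanned by $h$.
\QED

For complete intersections we obtain the conclusion of the Lefschetz hyperplane theorem, although $X$ need not be a complete intersection.

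\begin{Corollary}\label{ci}
Let $R$ be a geometric complete intersection of dimension $d\geq2$, and let $I$ be an $\m$-primary ideal such that $X(I)$ is a smooth variety. Then $b_i(X(I))=b_i(\P^{d-1})$ for all $i\neq d-1$.
\end{Corollary}

\demo
The link of a $d$-dimensional complete intersection is $(d-2)$-connected \cite{Ha}. By Proposition \ref{link} and induction on $i$, the cohomology of $X(I)$ in degrees $i<d-1$ is spanned by the powers of $h$, and these are nonzero. Poincar\'e duality gives the remaining degrees.
\QED

\section{Cohen-Macaulayness of the reduced special fiber ring}

In this section $I$ is any ideal of positive height. We show that the depth of $R$ passes to the reduced special fiber rings of the high powers of $I$ when $X(I)$ has rational singularities. We need one of the following two assumptions, both of which concern only the punctured spectrum:
\begin{itemize}
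\item[(A)] the natural map $\O_{{\rm Spec}\,R}\to{\bf R}\pi_*\O_Y$ is an isomorphism over $U$;
\item[(B)] $U$ has rational singularities.
\end{itemize}

\begin{Remark}{\rm
Condition (A) is vacuous for $\m$-primary ideals. It holds if the Rees algebra of $I_\p$ is Cohen-Macaulay for every $\p\in U$ \cite[4.1]{Li}. By \cite{HSV} this is the case when $R$ is Cohen-Macaulay and $I$ is strongly Cohen-Macaulay and satisfies $G_d$, that is, $I_\p$ is generated by at most $\dim R_\p$ elements for every $\p\in U$ containing $I$. Condition (B) holds for every isolated singularity and places no restriction on $I$.}
\end{Remark}

\begin{Theorem}\label{vanishing}
Let $R$ be a geometric local ring and $I$ a proper ideal of positive height. Assume {\rm (A)} or {\rm (B)}. If $X=X(I)$ is a variety with rational singularities, then
$$H^i(X,\O_X)=0\qquad\mbox{for }0<i<{\rm depth}\,R-1 .$$
\end{Theorem}

\demo
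Fix $i$ in the given range. We have $H^i(U,\O_U)\cong H^{i+1}_\m(R)=0$.

We first show that the restriction map
\begin{equation}\label{onto}
H^i(Y,\O_Y)\longrightarrow H^i(X,\O_X)
\end{equation}
is surjective. Let $X_j$ be the subscheme of $Y$ defined by $\m^j$. It is a projective $\C$-scheme with the same underlying space as $X$, so there are compatible maps $H^i(X^{\rm an},\C)\to H^i(X_j,\O_{X_j})$. Rational singularities are Du Bois \cite{Kv}, and hence the map $H^i(X^{\rm an},\C)\to H^i(X,\O_X)$ is surjective \cite{DB}. By the theorem on formal functions, the completion of $H^i(Y,\O_Y)$ maps onto $H^i(X,\O_X)$. Since the target is annihilated by $\m$, the map (\ref{onto}) is already surjective.

Choose an irreducible component $Y'$ of $Y_\red$ containing $X$. It is birational to ${\rm Spec}\,R/\p$ for a minimal prime $\p$, and $\dim R/\p\geq{\rm depth}\,R>i$. Let $W\to Y'$ be a projective resolution of singularities, and let $\Phi\subset W$ be the reduced preimage of $\m$. The dual form of the Grauert--Riemenschneider theorem says that $H^j_\Phi(W,\O_W)=0$ for $j<\dim R/\p$ (see \cite[2.2]{HO}). Therefore
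$$H^i(W,\O_W)\longrightarrow H^i(W\setminus\Phi,\O_W)$$
is injective.

We claim that $H^i(Y,\O_Y)\to H^i(W\setminus\Phi,\O_W)$ is zero. Under (A) this map factors through $H^i(\pi^{-1}U,\O_Y)\cong H^i(U,\O_U)=0$. Under (B) the scheme $U$ is normal, and $W\setminus\Phi$ is a resolution of one of its connected components. Thus $H^i(W\setminus\Phi,\O_W)$ is a direct summand of $H^i(U,\O_U)=0$. The claim follows, and so $H^i(Y,\O_Y)\to H^i(W,\O_W)$ is zero. Restricting to $\Phi$ and using the surjectivity of (\ref{onto}), we see that
\begin{equation}\label{zero}
H^i(X,\O_X)\longrightarrow H^i(\Phi,\O_\Phi)
\end{equation}
is zero.

On the other hand, some irreducible component $\Phi'$ of $\Phi$ maps onto $X$. Choose projective resolutions $\widetilde X$ of $X$ and $\widetilde\Phi$ of $\Phi'$ so that this map lifts to a morphism $\widetilde\Phi\to\widetilde X$. Since $X$ has rational singularities, $H^i(X,\O_X)\cong H^i(\widetilde X,\O_{\widetilde X})$. The latter injects into $H^i(\widetilde\Phi,\O_{\widetilde\Phi})$, because a surjective morphism of smooth complex projective varieties is injective on cohomology and respects the Hodge decomposition \cite[7.28]{Vo}. Hence (\ref{zero}) is injective, and $H^i(X,\O_X)=0$.
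\QED

The next corollary is a Cohen-Macaulayness statement in which the multiplicity plays no role.

\begin{Corollary}\label{CM}
Let $R$ be a geometric Cohen-Macaulay local ring and $I$ a proper ideal of positive height. Assume {\rm (A)} or {\rm (B)}. If $X(I)$ is a variety with rational singularities, then $\F(I^n)_\red$ is Cohen-Macaulay for all $n\gg0$. In particular, if $I$ is $\m$-primary then ${\rm gr}_{I^n}(R)_\red$ is Cohen-Macaulay for all $n\gg0$.
\end{Corollary}

\demo
Write $X=X(I)$, $B=\F(I)_\red$, and $\ell=\ell(I)\leq d$. Then $B$ is a domain, and we may assume $\ell\geq2$. The module $H^1_{B_+}(B)$ has components $H^0(X,\O_X(j))/B_j$, which vanish for $j\leq0$ and for $j\gg0$. For $2\leq i<\ell$ the module $H^i_{B_+}(B)$ has components $H^{i-1}(X,\O_X(j))$. These vanish for $|j|\gg0$ because $X$ is Cohen-Macaulay, and for $j=0$ by Theorem \ref{vanishing}. Now $\F(I^n)_\red$ is the $n$th Veronese subring of $B$, and local cohomology commutes with taking Veronese submodules.
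\QED

We can now describe exactly which fibers occur.

\begin{Corollary}\label{classification}
Let $X$ be a complex projective variety of positive dimension with rational singularities, for instance a smooth one. The following are equivalent:
\begin{itemize}
\item[(a)] $X\cong X(I)$ for an $\m$-primary ideal $I$ of a geometric Cohen-Macaulay local ring;
\item[(b)] $X\cong X(\m)$ for the maximal ideal of a geometric Gorenstein local ring;
\item[(c)] $H^i(X,\O_X)=0$ for $0<i<\dim X$.
\end{itemize}
\end{Corollary}

\demo
Clearly (b) implies (a), and (a) implies (c) by Theorem \ref{vanishing}. Assume (c). As in the proof of Corollary \ref{CM}, the coordinate ring $A$ of a sufficiently high Veronese embedding of $X$ is Cohen-Macaulay. Let $A'$ be its localization at the irrelevant ideal. The trivial extension $R=A'\ltimes\omega_{A'}$ is Gorenstein, and ${\rm gr}_\m(R)$ maps onto $A$ with a kernel of square zero. Thus $X(\m)\cong X$.
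\QED

\section{Regular local rings}

We begin with a criterion for a smooth variety to be a projective space. It is deduced from the following result of Araujo, Druel, and Kov\'acs \cite[2.7]{ADK}.

Let $X$ be a smooth complex projective variety and $H$ a minimal covering family of rational curves on $X$. Such a family exists whenever $X$ is uniruled. Its rationally connected quotient is a proper morphism $\varphi:X_0\to Z_0$, defined on a dense open subset $X_0$ of $X$, that contracts the general curve of $H$. \emph{If $T_X$ has a nonzero subsheaf whose pullback to a general member of $H$ is an ample vector bundle, then, after shrinking $Z_0$, the morphism $\varphi$ is a projective space bundle.}

\begin{Lemma}\label{criterion}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$, and let $f:E\to X$ be a finite surjective morphism from a variety $E$. Assume that there is a nonzero map $\N\to f^*T_X$, where $\N$ is an ample line bundle on $E$. Then a dense open subset of $X$ is a $\P^r$-bundle for some $r\geq1$. If $X$ has Picard number one, then $X\cong\P^n$.
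\end{Lemma}

\demo
Passing to the normalization in a Galois closure, we may assume that $f$ is Galois with group $\Gamma$. The conjugates of the given map define a map
$${\mathcal A}=\bigoplus_{\sigma\in\Gamma}\sigma^*\N\longrightarrow f^*T_X ,$$
and ${\mathcal A}$ is ample. At the generic point of $E$ the image is a nonzero $\Gamma$-stable subspace. By Galois descent it is the pullback of the generic stalk of a saturated subsheaf $\D\subset T_X$.

Let $X^\circ$ be the open set where $T_X/\D$ is locally free. Its complement has codimension at least two. Over $X^\circ$ the sheaf $f^*\D$ is a subbundle of $f^*T_X$ containing the image of ${\mathcal A}$. Over some dense open subset $X'\subset X^\circ$ it is equal to this image.

Let $\nu:C\to X^\circ$ be a nonconstant morphism from a smooth projective curve whose image meets $X'$. We claim that $\nu^*\D$ is ample. Choose a finite cover $C'\to C$, with $C'$ smooth, on which $\nu$ lifts to $E$. On $C'$ the pullback of ${\mathcal A}$ is ample and maps generically onto the pullback of $\D$. The latter is therefore ample \cite[6.4.17]{PAG}, and ampleness descends to $C$. This proves the claim.

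If $n=1$, the claim shows that $T_X$ is ample, so $X\cong\P^1$. Let $n\geq2$. A general complete intersection curve $C$ of large degree lies in $X^\circ$ and meets $X'$. By the claim, $\Omega_X|_C$ has a quotient of negative degree. Miyaoka's generic semipositivity theorem \cite[8.6]{Mi} then shows that $X$ is uniruled.

Let $H$ be a minimal covering family of rational curves. Its general member meets $X'$, and it avoids the closed set $X\setminus X^\circ$ of codimension at least two \cite[II.3.7, II.3.11]{Ko}. By the claim and \cite[2.7]{ADK}, the quotient $\varphi:X_0\to Z_0$ is a $\P^r$-bundle with $r\geq1$.

Suppose that $\dim Z_0>0$. The closure of the preimage of a prime divisor of $Z_0$ is then a nonzero effective divisor on $X$ that is disjoint from a general fiber of $\varphi$. Such a divisor is not ample. So if $X$ has Picard number one, then $Z_0$ is a point and $X=X_0\cong\P^n$.
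\QED

The next lemma is the key step. It produces the data of Lemma \ref{criterion} from a derivation of the local ring. We write $\overline{I^n}$ for the integral closure of $I^n$.

\begin{Lemma}\label{negative}
Let $R$ be a geometric local domain of dimension $d\geq2$, and let $I$ be an $\m$-primary ideal such that $X=X(I)$ is irreducible. Let $D$ be a $\C$-linear derivation of $R$ with $D(\overline{I^n})\not\subset\overline{I^n}$ for some $n$. Then there exist a finite surjective morphism $f:E\to X$ from a variety $E$, an ample line bundle $\N$ on $E$, and a nonzero map $f^*\Omega_X\to\N^{-1}$.
\end{Lemma}

\demo
Let $v_1,\ldots,v_s$ be the Rees valuations of $I$, and let $b$ be a common multiple of the integers $v_i(I)$. For $0\neq x\in R$ set
$$v(x)=\min_i\,\frac{b\,v_i(x)}{v_i(I)}\in\Z_{\geq0},$$
and let $v(0)=\infty$. Then $v(x^j)=jv(x)$, and $x\in\overline{I^j}$ if and only if $v(x)\geq bj$ \cite[Chapter 10]{SH}. For $j\in\Z$ write $I_j=\{x\in R\mid v(x)\geq j\}$.

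The ring $S=\bigoplus_{j\in\Z}I_j\tau^j$ is the integral closure of $R[I\tau^b,\tau^{-1}]$ in $R[\tau,\tau^{-1}]$. It is a finite module over $R[I\tau^b,\tau^{-1}]$ because $R$ is a geometric domain. Consider
$$\overline G=S/\tau^{-1}S=\bigoplus_{j\geq0}I_j/I_{j+1}.$$
This ring is reduced, since $v(x^j)=jv(x)$. It is finite over $G$, and hence over the $d$-dimensional domain $B=G_\red$, whose generators now have degree $b$.

The ring $\overline G$ is also equidimensional of dimension $d$. Indeed, $I$ is extended from an ideal of an affine domain that is primary to a maximal ideal. Carrying out the construction over that domain exhibits $\overline G$ as the quotient of an affine domain of dimension $d+1$ by a nonzero principal ideal. Consequently, for every minimal prime $\q$ of $\overline G$, the map $B\to\overline G/\q$ is a finite extension of graded domains.

We now pass from $D$ to $\overline G$. By the finiteness of $S$ there is an integer $e$ with $I_{b(j+e)}\subset I^j$ for all $j\geq 0$. Since $D(I^j)\subset I^{j-1}$, the differences $v(x)-v(Dx)$ are bounded above. Let
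$$c=\max\{v(x)-v(Dx)\mid x\in R,\ Dx\neq0\}.$$
The hypothesis on $D$ gives $c>0$. We have $D(I_j)\subset I_{j-c}$ for all $j$, so $D$ induces a derivation $\delta$ of $\overline G$ of degree $-c$. It is nonzero because the maximum is attained.

We claim that $\delta(B)\neq0$. The total ring of fractions of $\overline G$ is a finite product of finite field extensions of the quotient field of $B$. As the characteristic is zero, each of its elements $z$ is a root of a separable polynomial $P$ over that field, and $P'(z)$ is a unit. If $\delta(B)=0$, then $P'(z)\delta(z)=0$, and hence $\delta=0$. This proves the claim. Since $\overline G$ is reduced, there is a minimal prime $\q$ such that the induced derivation $\delta:B\to\overline G/\q$ is nonzero.

Let $y_0,\ldots,y_m$ be nonzero generators of $B$ of degree $b$. Adjoin to $\overline G/\q$ a $b$th root of each $y_i$, of degree one, and factor out a minimal prime. The result is a graded domain $A$ that contains $\overline G/\q$ and is finite over $B$. Let $E={\rm Proj}\,A$, and let $f:E\to X$ be the induced finite surjective morphism. The adjoined roots have no common zero on $E$. Therefore $\O_E(1)$ is an ample line bundle and $\O_E(j)\cong\O_E(1)^{\otimes j}$ for all $j$.

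By the quotient rule, $\delta$ induces derivations
$$B[y_i^{-1}]_0\longrightarrow A[y_i^{-1}]_{-c}.$$
They glue to a derivation $\O_X\to f_*\O_E(-c)$, that is, to a map $\theta:f^*\Omega_X\to\O_E(-c)$.

Suppose $\theta=0$. Then $\delta(y_j/y_i)=0$ for all $i,j$, so the fractions $\delta(y_i)/y_i$ all agree and define a global section of $\O_E(-c)$. This section is zero, because $c>0$ and $E$ is a projective variety of positive dimension. Hence $\delta(y_i)=0$ for all $i$, and $\delta$ vanishes on $B$, a contradiction. Thus $\theta\neq0$, and we may take $\N=\O_E(c)$.
\QED

\begin{Theorem}\label{derivations}
Let $R$ be a geometric local domain of dimension $d\geq2$, and let $I$ be an $\m$-primary ideal such that $X(I)$ is a smooth variety. Then at least one of the following holds:
\begin{itemize}
\item[(a)] every $\C$-linear derivation of $R$ maps $\overline{I^n}$ into itself for every $n$;
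\item[(b)] a dense open subset of $X(I)$ is a $\P^r$-bundle with $r\geq1$.
\end{itemize}
If {\rm (a)} fails and $X(I)$ has Picard number one, then $X(I)\cong\P^{d-1}$.
\end{Theorem}

\demo
If (a) fails, dualize the map given by Lemma \ref{negative} and apply Lemma \ref{criterion}.
\QED

We come to the main theorem.

\begin{Theorem}\label{main}
Let $R$ be a regular local ring containing $\Q$, with residue field $k$. Let $I$ be an equimultiple ideal of height $g\geq1$. If $X(I)$ is smooth over $k$, then $X(I)\cong\P^{g-1}_k$.
\end{Theorem}

\demo
Since $R$ is normal, $X(I)$ is geometrically connected. Being smooth, it is geometrically integral. If $g=1$, this already gives $X(I)={\rm Spec}\,k$, so let $g\geq2$.

First assume that $R=\C[t_1,\ldots,t_g]_{(t_1,\ldots,t_g)}$, so that $I$ is $\m$-primary. The link of $R$ is the sphere $S^{2g-1}$. By Corollary \ref{picard}, $X(I)$ has Picard number one. The ideal $\overline I$ is not stable under all the derivations $\partial/\partial t_i$, because some partial derivative of an element of least order in $\overline I$ has smaller order. Theorem \ref{derivations} now gives $X(I)\cong\P^{g-1}$.

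We reduce the general case to this one. Choose a part $z_1,\ldots,z_{d-g}$ of a regular system of parameters of $R$ that is a system of parameters of $R/I$. Then $R'=R/(z_1,\ldots,z_{d-g})$ is regular of dimension $g$, and $IR'$ is primary to its maximal ideal. The surjection $\F(I)\to\F(IR')$ makes $X(IR')$ a closed subscheme of the variety $X(I)$. Both have dimension $g-1$, so they are equal. Completion does not change the special fiber ring. We may thus assume that $R=k[[t_1,\ldots,t_g]]$ and that $I$ is $\m$-primary.

Now $I$ is extended from an ideal $I_0$ of $k_0[t_1,\ldots,t_g]$ that is primary to $(t_1,\ldots,t_g)$, where $k_0$ is a finitely generated subfield of $k$. The formation of $X(I_0)$ commutes with extension of the ground field, because the characteristic is zero. Embedding $k_0$ into $\C$ and using the first case, we see that $X(I_0)$ becomes a projective space over $\C$, and hence over $\overline{k_0}$. So $X(I)$ is a Severi--Brauer variety over $k$.

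Finally, consider the map $R\to k[[u]]$ that sends every $t_i$ to $u$. The extension of $I$ is a nonzero principal ideal, so ${\rm Spec}\,k[[u]]$ lifts to the blowup of $I$. Its closed point gives a $k$-rational point of $X(I)$. A Severi--Brauer variety with a rational point is a projective space.
\QED

Theorem \ref{derivations} also applies to singular rings with enough derivations. Hwang and Mok proved that a surjective morphism from a rational homogeneous manifold of Picard number one onto a projective manifold of positive dimension is an isomorphism, unless the target is a projective space \cite{HM}. Here is the local version.

\begin{Corollary}
Let $M$ be a rational homogeneous manifold of Picard number one, embedded by the ample generator of its Picard group, and let $R$ be the local ring at the vertex of the affine cone over $M$. Let $I$ be an $\m$-primary ideal such that $X(I)$ is smooth and is not a projective space. Then $\overline I$ is a power of $\m$ and $X(I)\cong M$.
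\end{Corollary}

\demo
The coordinate ring $A=\bigoplus_{j\geq0}H^0(M,\O_M(j))$ is normal, so $X(I)$ is a variety. The link of $R$ is a circle bundle over $M$ with nonzero Euler class. Since $b_1(M)=0$ and $b_2(M)=1$, the Gysin sequence gives $H^2(L)=0$. By Corollary \ref{picard} and Theorem \ref{derivations}, the ideal $\overline I\cap A$ is stable under all $\C$-linear derivations of $A$.

Stability under the Euler derivation shows that this ideal is homogeneous. Each $A_j$ is an irreducible module over the Lie algebra of the semisimple group acting on $M$, by the Borel--Weil theorem. Hence each graded component of $\overline I\cap A$ is $0$ or $A_j$, and so $\overline I=\m^a$ for some $a$.

Thus $I$ is a reduction of $\m^a$, and $\F(\m^a)$ is finite over $\F(I)$. This gives a finite morphism $M=X(\m^a)\to X(I)$, which is surjective by dimension. It is an isomorphism by \cite{HM}.
\QED

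The examples below illustrate the results and test their hypotheses. Polynomial rings are understood to be localized at the origin.

\begin{Example}{\rm
The conclusions for the three classes of rings are different. By Corollary \ref{classification}, an abelian variety of dimension at least two is not the reduced exceptional fiber of any $\m$-primary ideal of a geometric Cohen-Macaulay ring. The threefold $\P^1\times\P^2$ occurs for a Gorenstein ring, but by Corollary \ref{ci} not for a complete intersection. A smooth quadric of dimension at least two occurs for a hypersurface ring, but by Theorem \ref{main} not for a regular ring.}
\end{Example}

\begin{Example}{\rm
Each of the following assumptions in Theorem \ref{main} is needed.

(a) \emph{Equimultiplicity.} Let $n\geq2$ and
$$I=(x_0^2,\,x_0x_1,\ldots,x_0x_n,\,x_1^2+\cdots+x_n^2)\subset\C[x_0,\ldots,x_n].$$
This ideal has height two and maximal analytic spread, and $X(I)$ is the smooth quadric $T_0T_{n+1}=T_1^2+\cdots+T_n^2$.

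(b) \emph{The characteristic.} If $k$ has characteristic two and
$$I=(x_1^2,x_2^2,x_3^2,x_4^2,\,x_1x_2+x_3x_4)\subset k[x_1,\ldots,x_4],$$
then $X(I)$ is the smooth quadric threefold $T_5^2=T_1T_2+T_3T_4$. This is the well-known purely inseparable map from $\P^3$ onto a quadric.

(c) \emph{Smoothness.} For $I=(x^2,y^2,z^2,xy)\subset\C[x,y,z]$ the fiber $X(I)$ is a quadric cone, which has a single rational double point.}
\end{Example}

\begin{Example}{\rm
The assumptions in Section 3 cannot be omitted either.

(a) \emph{Rational singularities.} Let $I\subset\C[x,y,z]$ be generated by $x^3+y^3$ and the eight cubic monomials other than $x^3$ and $y^3$. Then $X=X(I)$ is the projection of the cubic Veronese surface from a point on one of its secant lines. Subschemes of length four impose independent conditions on cubics, so this point lies on no other secant or tangent line. Thus the normalization $\nu:\P^2\to X$ identifies two points and is an isomorphism elsewhere. It follows that $H^1(X,\O_X)\cong H^0(X,\nu_*\O_{\P^2}/\O_X)\neq0$, although $R$ is regular of dimension three.

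(b) \emph{Conditions {\rm (A)} and {\rm (B)}.} Let $X\subset\P^m$ be an abelian surface, and let $R$ be the local ring at the vertex of the cone over a hypersurface in $\P^3$ birational to $X$. The birational map to $X$ is given by forms of one degree. These generate an ideal $I$ of the Cohen-Macaulay ring $R$ with $X(I)\cong X$.

(c) \emph{Passing to a power.} For $I=(x^4,x^3y,xy^3,y^4)\subset\C[x,y]$ we have $X(I)\cong\P^1$, while $\F(I)$ is a domain that is not Cohen-Macaulay.}
\end{Example}

\end{document}
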